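# Exact Domains of Modulational Stability in Linearly Coupled Asymmetric Dual-Core Fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive necessary and sufficient conditions for the absence of modulational instability (MI) in a dual-core Kerr coupler. The group-velocity dispersions (GVD), nonlinearities, phase mismatch, walk-off and power are arbitrary. Under anomalous GVD, every continuous wave is unstable. Under normal GVD, only out-of-phase waves can be stable, up to an exactly determined walk-off. If the GVD signs are opposite, only in-phase waves can be stable. Their stable walk-off magnitudes form at most one interval when the anomalous GVD dominates, and no nonzero walk-off is stable when the normal GVD dominates. When the two are balanced, at most one nonzero magnitude is stable, and it is found in closed form. Examples show that both the interval and the isolated value occur.

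## 1. Introduction

A continuous wave (CW) in a dispersive nonlinear medium may amplify its own sidebands. This modulational instability (MI) is familiar from water waves [1] and optical fibers [2]. In a single Kerr fiber, its presence is decided by the sign of the group-velocity dispersion (GVD).

A second core opens further channels of amplification. For identical cores, these were analyzed by Trillo et al. [3], Tasgal and Malomed [4], and Li et al. [5]. Kaup and Malomed [6] studied solitons in cores with opposite GVD signs. Related stability problems arise in other settings. Kourakis and Shukla [7] considered unequal waves with purely nonlinear coupling, giving criteria for equal group velocities and a graphical discussion of the walk-off. Ozawa et al. [8] obtained a long-wave instability criterion for spin-orbit-coupled condensates, whose components have equal dispersions.

The fully asymmetric coupler was addressed by Govindarajan, Malomed, Mahalingam and Uthayakumar [9]. They derived a quartic dispersion relation and plotted the gain for selected parameters. In one coupler with opposite GVD signs, they observed that the MI disappears at a particular walk-off. Later studies added gain and loss to cores with equal dispersion [10], or higher-order effects [11]. To our knowledge, the stability domain of the model of [9] has not been determined.

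Here we determine it for all parameters. We label each real root of the quartic by the position of the vanishing eigenvalue of a symmetric matrix, in the spirit of the graphical Krein signature [12]. The Perron–Frobenius theorem then shows that, for a stable CW, these labels can hardly ever change with frequency. We also use Finsler's theorem [13] and a version of the classical relation between a pencil of quadratic forms and the intersection of two quadrics [14,15].

Section 2 introduces the model, and Section 3 develops the method. The classification is stated and proved in Section 4. Section 5 gives examples, and Section 6 summarizes the results.

## 2. Coupled-Mode Equations

The envelopes obey

$$i\partial_\xi u_1+d_1\partial_\tau^2u_1+\gamma_1|u_1|^2u_1+\kappa u_2+\chi u_1=0,\tag{1}$$

$$i\partial_\xi u_2+i\rho\,\partial_\tau u_2+d_2\partial_\tau^2u_2+\gamma_2|u_2|^2u_2+\kappa u_1-\chi u_2=0.\tag{2}$$

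Here $\kappa>0$ is the coupling, $\chi$ the phase mismatch and $\rho$ the walk-off. The GVD of core $j$ is anomalous if $d_j>0$. We assume $\gamma_j\ge0$, $(\gamma_1,\gamma_2)\neq(0,0)$ and $(d_1,d_2)\ne(0,0)$. The normalization of [9] is $d_1=\sigma_1/2$, $d_2=\alpha\sigma_1/2$, $\gamma_1=1$, $\gamma_2=\Gamma$. Exchanging the cores and changing the moving frame if necessary, we take $d_1\ge d_2$.

Up to a common phase, a nonzero CW $u_j=A_je^{iQ\xi}$ has real nonzero amplitudes, with

$$Q=\gamma_1A_1^2+\chi+\kappa/\eta=\gamma_2A_2^2-\chi+\kappa\eta,\qquad \eta=A_1/A_2.\tag{3}$$

Its power is $P=A_1^2+A_2^2$. We call it *in-phase* if $\eta>0$ and *out-of-phase* if $\eta<0$. A detuned CW, proportional to $e^{-i\omega\tau}$, is covered by replacing $\rho$ with $\rho+2(d_1-d_2)\omega$ and redefining $\chi$ and $Q$.

## 3. The Linear-Stability Problem

### 3.1. The Dispersion Relation

Add $f_je^{i(K\xi-\Omega\tau)}+h_j^*e^{-i(K^*\xi-\Omega\tau)}$ to $A_j$, and define

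$$\begin{gathered}x=\Omega^2,\quad R=\rho\Omega,\quad c_1=\kappa/\eta,\quad c_2=\kappa\eta,\quad g_j=2n_j=2\gamma_jA_j^2,\\ p_j=c_j+d_jx,\quad q_j=p_j-g_j,\quad m_j=p_j-n_j,\quad e_j=p_jq_j.\end{gathered}$$

Linearization gives $H(K)(f_1,f_2,h_1,h_2)^T=0$, where, up to an overall sign as in [9],

$$H(K)=\begin{pmatrix}m_1+K&-\kappa&-n_1&0\\-\kappa&m_2+K-R&0&-n_2\\-n_1&0&m_1-K&-\kappa\\0&-n_2&-\kappa&m_2-K+R\end{pmatrix}.\tag{4}$$

Thus $H(K)=H(0)+KJ$, with $J=\mathrm{diag}(1,1,-1,-1)$. We use the same letters for symmetric matrices and their quadratic and bilinear forms. In the variables $X=(f+h)/\sqrt2$, $Y=(f-h)/\sqrt2$,

$$H(K)=X^TL_+X+Y^TL_-Y+2K\,X\!\cdot\! Y-2RX_2Y_2,\tag{5}$$

$$L_+=\begin{pmatrix}q_1&-\kappa\\-\kappa&q_2\end{pmatrix},\qquad L_-=\begin{pmatrix}p_1&-\kappa\\-\kappa&p_2\end{pmatrix}.$$

The determinant of $H(K)$ is

$$D(K)=(K^2-e_1)[(K-R)^2-e_2]-\kappa^2[2K(K-R)+p_1p_2+q_1q_2]+\kappa^4.\tag{6}$$

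The CW is called *stable* if all roots of $D$ are real for every real $\Omega$, so that the MI gain vanishes identically. Since $D$ is invariant under $(K,R)\to(-K,-R)$, we take $\rho,\Omega\ge0$ in the proofs.

Put $\Delta_\pm=\det L_\pm$, $\delta=d_1c_2+d_2c_1$, $\Delta_0=g_1g_2-g_1c_2-g_2c_1$ and $\varepsilon_j=p_1+p_2-g_j$. Then

$$\Delta_-=x(\delta+d_1d_2x),\qquad \Delta_+-\Delta_-=\Delta_0-(g_1d_2+g_2d_1)x,\tag{7}$$

$$T\equiv\operatorname{tr}L_+L_-=e_1+e_2+2\kappa^2=\varepsilon_1\varepsilon_2-\Delta_+-\Delta_-.\tag{8}$$

The roots $K_1,\dots,K_4$ of $D$ sum to $2R$. The numbers $(K_1+K_j-R)^2$, $j=2,3,4$, are the roots of the resolvent cubic

$$\begin{aligned}C(\zeta)={}&\zeta^3-(2T+R^2)\zeta^2\\&+[(e_1-e_2)^2+4\kappa^2\varepsilon_1\varepsilon_2+2(e_1+e_2)R^2]\zeta-R^2(e_1-e_2)^2\end{aligned}\tag{9}$$

(see Appendix A). Hence $D$ has only real roots exactly when $C$ has three nonnegative roots.

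### 3.2. The Index of a Root

For real $K$, let $\mu_1\le\dots\le\mu_4$ be the eigenvalues of $H(K)$. As $K\to\pm\infty$, the first two tend to $-\infty$ and the last two to $+\infty$.

The matrix (4) is irreducible and has nonpositive off-diagonal entries. These become nonnegative when the signs of $f_2$ and $h_1$ are reversed. By the Perron–Frobenius theorem, $\mu_1$ and $\mu_4$ are therefore simple. Their eigenvectors are the only ones with sign patterns $\pm(+,+,+,+)$ and $\pm(+,-,-,+)$, respectively.

A real root of $D$ has *index* $j$ if $\mu_j$ alone vanishes there. The only other possibility is a *crossing*, $\mu_2=\mu_3=0$, which is a multiple root. Let $N_j(\Omega)$ count the roots of index $j$, with multiplicity.

**Lemma 1.** *For a stable CW, $N_1$ and $N_4$ do not depend on $\Omega$, while $N_2$ and $N_3$ are constant on every frequency interval free of crossings.*

*Proof.* The roots vary continuously with $\Omega$ and remain real. Near a root of index $j$, the other three eigenvalues are nonzero, so all roots emerging from it have index $j$. Near a crossing, $\mu_1<0<\mu_4$, so no root of index 1 or 4 emerges. ∎

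**Lemma 2.** *For a stable CW, $N_1=0$. If $\eta<0$, then $N_4>0$. If $\eta>0$, then $N_4=0$, and one of the following holds:*

1. *$\Delta_0<0$ and $N_2(0)=4$;*
2. *$\rho=0$ and $g_1=g_2=c_1+c_2$.*

*Proof.* Set $\Omega=0$. The vector $z_0=(A_1,A_2,-A_1,-A_2)$ lies in the kernel of $H(0)$, and $z_0^TH(K)z_0=0$ for all $K$. It does not have the sign pattern of the lowest eigenvector, so $\mu_1(K)<0$ for all $K$. If $\eta>0$, the same argument gives $\mu_4(K)>0$. If $\eta<0$, it is the highest eigenvector of $H(0)$, so $\mu_4(0)=0$. Lemma 1 extends these counts to all $\Omega$.

Let $\eta>0$. At $\Omega=0$ we have $D=K^2(K^2-T)$, so $T\ge0$. Also, $L_-$ is $c_1+c_2$ times the orthogonal projector onto $b=(A_2,-A_1)$.

If $\Delta_0<0$, the root $K=0$ has index 2. If moreover $T>0$, then $D<0$, and hence $\mu_2>0$, for $0<|K|<\sqrt T$. The roots $\pm\sqrt T$ therefore also have index 2.

If $\Delta_0\ge0$, then $L_+\le0$, because $A^TL_+A=-\sum g_jA_j^2<0$. Now $T\ge0$ forces $L_+b=0$, that is, $g_1=g_2=c_1+c_2$. The coefficient of $\zeta$ in (9) is then $-4\kappa^2\rho^2x+O(x^2)$. It must be nonnegative, so $\rho=0$. ∎

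**Lemma 3.** *At a crossing, $g_1g_2>0$ and*

$$\Delta_+=\Delta_-,\qquad (g_1-g_2)K=g_1R,\qquad g_1g_2R^2=-(g_1-g_2)^2\Delta_-.\tag{10}$$

*If $R\ne0$, there is at most one crossing at a given frequency, and it is not a quadruple root.*

*Proof.* If $n_1n_2=0$, then $H$ is, after reordering, an irreducible tridiagonal matrix, and its eigenvalues are simple. Otherwise, the vanishing of the $3\times3$ minors of (4) gives

$$n_2H_{11}+n_1H_{44}=0,\quad n_2H_{33}+n_1H_{22}=0,\quad H_{11}H_{22}=\kappa^2-n_1n_2.$$

The first two equations yield $(n_1-n_2)K=n_1R$ and $n_2m_1+n_1m_2=0$. The latter is equivalent to $\Delta_+=\Delta_-$. Write $m_1=n_1t$ and $m_2=-n_2t$, so that

$$p_1p_2=n_1n_2(1-t^2),\qquad e_j=n_j^2(t^2-1).\tag{11}$$

If $n_1\neq n_2$, the third minor equation now gives the last relation in (10). If $n_1=n_2$, that relation holds because $R=0$. Finally, $R\neq0$ implies $K=g_1R/(g_1-g_2)\ne R/2$, whereas a quadruple root equals $R/2$. ∎

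### 3.3. Elimination of the Wave Number

On the cone $J=2X\cdot Y=0$, the form (5) does not depend on $K$. The cone is the union of the planes

$$\Pi_V=\{X=a(V,1),\ Y=b(1,-V)\},\qquad V\in\mathbb R\cup\{\infty\},$$

with $\Pi_\infty$ defined by continuity. On $\Pi_V$,

$$H=\ell_+a^2+2RVab+\ell_-b^2,\tag{12}$$

$$\ell_+=q_1V^2-2\kappa V+q_2,\qquad \ell_-=p_2V^2+2\kappa V+p_1.$$

Define

$$\Psi(V)=\ell_+\ell_--R^2V^2,\qquad F(x,V)=\frac{\ell_+\ell_-}{xV^2}.\tag{13}$$

Let $F_+=F$ where both $\ell_\pm>0$, and $F_+=0$ elsewhere. Neither $F$ nor $F_+$ depends on $\rho$.

Suppose that $x>0$, $p_1>0$ and $p_2q_1q_2\neq0$. Then $F_+$ extends to a continuous map from the circle $\mathbb R\cup\{\infty\}$ to $[0,\infty]$, and $H$ is positive definite on $\Pi_V$ exactly when $F_+>\rho^2$. A *peak* is a local maximum of $F_+$ with positive, possibly infinite, height.

**Lemma 4.** *Under these assumptions, $F_+(x,\cdot)$ has at most two peaks.*

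*Proof.* Suppose $p_2<0$, so that $q_2<0$. Then $F_+$ vanishes at $0$ and $\infty$. Both $\ell_+/V^2$ and $\ell_-$ are strictly concave in $V$ for $V>0$, and in $-1/V$ for $V<0$. By log-concavity, each half-line carries at most one peak.

Suppose $p_2>0$. For $V>0$, put $\phi_\pm=\ell_\pm/V$, and let a prime denote $V\,d/dV$. Then $|\phi_-'|<\phi_-$ and $(\log\phi_-)''>0$. At a critical point of $F$ with $\phi_+>0$, it follows that $|\phi_+'|<\phi_+$, and so

$$\phi_+\phi_+''-\phi_+'^2=\phi_+(\phi_++2\kappa)-\phi_+'^2>0.$$

The point is thus a strict minimum, and no peak has $0<V<\infty$.

If $q_1,q_2>0$, the same argument with the factors exchanged applies to $V<0$, leaving only the peaks $0$ and $\infty$. Otherwise, at most one of these two points is a peak. Three peaks would then require at least four negative critical points of $F$. But the critical points solve

$$q_1p_2V^4+\kappa(q_1-p_2)V^3+\kappa(p_1-q_2)V-p_1q_2=0,\tag{14}$$

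which has at most three negative roots, by Descartes' rule. ∎

If there are two peaks, let $r_+(x)$ be the height of the lower one. Let $r_-(x)$ be the larger of the minima of $F_+$ on the two arcs joining them. Both are found by solving (14). If there are fewer than two peaks, set $r_\pm(x)=\mp\infty$.

## 4. Classification of the Modulational Instability

**Theorem.** *Let $d_1\ge d_2$.*

**(a)** *If $d_1>0$, every out-of-phase CW is unstable. If also $d_2\ge0$, every CW is unstable.*

**(b)** *If $d_1<0$, every in-phase CW is unstable. If $d_1\le0$, an out-of-phase CW is stable if and only if*

$$\rho^2\le\rho_c^2\equiv\inf_{x>0,\ V\in\mathbb R\setminus\{0\}}F(x,V).\tag{15}$$

*In all remaining cases, the CW is in-phase and $d_1\ge0>d_2$. For such a CW:*

**(c)** *At $\rho=0$, it is stable if and only if, for all $x\ge0$,*

$$\Delta_\pm\le0,\qquad \big(\sqrt{-\Delta_+}-\sqrt{-\Delta_-}\big)^2+\varepsilon_1\varepsilon_2\ge0.\tag{16}$$

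**(d)** *If $d_1+d_2<0$, it is stable if and only if $\rho=0$, $g_1=g_2$, and (16) holds.*

**(e)** *If $d_1+d_2>0$, it is stable if and only if*

$$\operatorname*{ess\,sup}_{x>0}r_-(x)\le\rho^2\le\operatorname*{ess\,inf}_{x>0}r_+(x).\tag{17}$$

**(f)** *If $d_1+d_2=0$ and $\rho\ne0$, stability requires $0<g_2<g_1\le c_1+c_2$ and*

$$\rho^2=\rho_*^2\equiv\frac{d_1(g_1-g_2)(g_1c_1+g_2c_2-g_1g_2)}{g_1g_2}.\tag{18}$$

*Under these conditions, put $x_*=-\Delta_0/[d_1(g_1-g_2)]$. The CW is then stable if and only if, for almost all $x>0$,*

$$r_-(x)\le\rho_*^2\le r_+(x)\ \text{ if }x<x_*,\qquad \max_VF_+(x,V)\le\rho_*^2\ \text{ if }x>x_*.\tag{19}$$

### 4.1. The Anomalous-Dispersion Regime

*Proof of (a).* If an out-of-phase CW is stable, Lemma 2 provides, at each frequency, a real $K$ with $H(K)\le0$. Taking $X=0$, $Y=(1,0)$ gives $p_1\le0$. This fails at large $x$ if $d_1>0$.

Let $\eta>0$. If $d_2>0$, then $H(0)>0$ at large $x$, so $\mu_1$ has a zero. By Lemma 2, the CW is unstable.

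If $d_2=0<d_1$, then $p_2=c_2>0$ and $q_2$ are constants. There are three cases as $x\to\infty$:

- If $q_2>0$, then $H(R)>0$ eventually, and Lemma 2 applies again.
- If $q_2<0$, then $D(R+k)/x^2\to-d_1^2(k^2-c_2q_2)$.
- If $q_2=0$, then $D(R+k/\Omega)/x\to-d_1^2k^2-\kappa^2d_1c_2$.

The two limits are locally uniform in $k$ and have nonreal zeros. By Hurwitz's theorem, so does $D$ at large $x$. ∎

### 4.2. The Normal-Dispersion Regime

*Proof of (b).* If $d_1<0$, then $H(0)<0$ at large $x$, so $\mu_4$ has a zero. By Lemma 2, in-phase CWs are unstable.

For a stable out-of-phase CW, some $H(K)$ is negative semidefinite at each frequency. The determinant $\Psi$ of (12) is then nonnegative, which gives (15).

Conversely, $\eta<0$ and $d_j\le0$ imply $\ell_\pm\le0$. Together with (15), this gives $H(0)\le0$ on the cone. Finsler's theorem [13] states that a quadratic form which is negative on the nonzero vectors of the cone $J=0$ becomes negative definite after a suitable real multiple of $J$ is added. Apply it to $H(0)-\epsilon I$, with $\epsilon>0$. The pencil $H(K)-\epsilon I$ has a definite member, so its determinant has only real roots. Letting $\epsilon\to0$ proves stability. ∎

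The threshold obeys the elementary bounds

$$\sqrt{g_1|d_1|}+\sqrt{g_2|d_2|}\le\rho_c\le\kappa^{-1}\sqrt{\delta\,T|_{x=0}}.\tag{20}$$

The lower bound follows from $-\ell_+\ge g_1V^2+g_2$ and $-\ell_-\ge x(|d_2|V^2+|d_1|)$. The upper one follows by taking $V=-1/\eta$ and $x\to0$.

### 4.3. Cores with Opposite Signs of the Dispersion

Throughout this subsection, $\eta>0$ and $d_1\ge0>d_2$. In particular, $p_1>0$.

#### 4.3.1. High Frequencies

**Lemma 5.** *If $d_1=0$ and $q_1<0$, the CW is unstable. Otherwise, for large $x$:*

- *$N_2=4$ if $d_1+d_2>0$;*
- *$N_3=4$ if $d_1+d_2<0$;*
- *$N_2=N_3=2$ if $d_1+d_2=0$ and $\rho>0$.*

*In these three cases, the roots are distinct.*

*Proof.* If $d_1=0$, then $D(K)/x^2\to-d_2^2(K^2-p_1q_1)$. This has nonreal zeros when $q_1<0$.

In all other cases, at large $x$, the $(f_1,h_1)$ block of $H(0)$ is positive semidefinite and the $(f_2,h_2)$ block is negative definite. The blocks are coupled by $-\kappa I$, so the Schur complement of the second is positive definite. Hence $\mu_2(0)<0<\mu_3(0)$.

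At $K=\pm(d_1-d_2)x/2$, the two middle eigenvalues of $H/x$ tend to $(d_1+d_2)/2$. Thus $\mu_2$ changes sign four times if $d_1+d_2>0$, and $\mu_3$ does so if $d_1+d_2<0$.

Let $d_1+d_2=0$ and $\rho>0$. At $K=R/2+d_1x$, three diagonal entries of (4) tend to $-\infty$, so $\mu_3<0$. At $K=R/2-d_1x$, three tend to $+\infty$, so $\mu_2>0$. Each of $\mu_2,\mu_3$ therefore has two zeros. At $K=R/2$, between these points, $\mu_2<0<\mu_3$, so the four zeros are distinct. ∎

#### 4.3.2. Zero Walk-Off, and Dominant Normal Dispersion

*Proof of (c).* For $\rho=0$, we have $D=K^4-TK^2+\Delta_+\Delta_-$. Stability means $\Delta_+\Delta_-\ge0$ and $T\ge2\sqrt{\Delta_+\Delta_-}$. By (8), it suffices to show that stability forces $\Delta_\pm\le0$.

Suppose $\Delta_->0$ at some $x$. Then $L_->0$, and $L_+$ is semidefinite. Since $N_1=0$, we have $\mu_1(0)<0$, so $L_+$ is nonzero and negative semidefinite. This gives $T<0$, a contradiction. Thus $\Delta_-\le0$ for all $x$. By (7), $\Delta_-<0$ for $x>0$, and therefore $\Delta_+\le0$. ∎

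The last inequality in (16) is automatic if $g_1=g_2$, or if $d_1+d_2\ge0$ and $g_1,g_2\le c_1+c_2$. In these cases, (16) reduces to

$$\delta\le0,\qquad\Delta_0\le0,\qquad\delta-d_1g_2-d_2g_1\le2\sqrt{d_1d_2\Delta_0}.\tag{21}$$

*Proof of (d).* Sufficiency follows from (c). Suppose that the CW is stable, with $\rho>0$ or $g_1\ne g_2$. Lemma 2 gives $\Delta_0<0$ and $N_2(0)=4$, while Lemma 5 gives $N_3=4$ at large $x$. A crossing must therefore occur at some $x_*>0$. By (7) and (10), $x_*$ is unique.

If $\rho=0$, then (10) requires $\Delta_-(x_*)=0$, which was excluded in the proof of (c). If $\rho>0$, Lemma 3 supplies a root at $x_*$ that is not a crossing. Its index must be 2 by continuation from $x<x_*$, and 3 by continuation from $x>x_*$. This is impossible. ∎

#### 4.3.3. Dominant Anomalous Dispersion

The next lemma is the form of the correspondence in [14,15] that we need. We prove it directly.

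**Lemma 6.** *$D$ has four distinct real roots of index 2 if and only if there are $V_1,\dots,V_4$, in cyclic order, such that $H$ is positive definite on $\Pi_{V_1}$ and $\Pi_{V_3}$ and takes a negative value on each of $\Pi_{V_2}$ and $\Pi_{V_4}$.*

*Proof.* Suppose that $K_1<\dots<K_4$ are such roots. Their kernel vectors diagonalize the pencil. As $\mu_2$ has successive signs $-,+,-,+,-$, rescaling gives

$$H(K)=\sum_{i=1}^4(-1)^{i+1}(K-K_i)z_i^2.$$

The cone $J=0$ contains two families of planes. One is

$$z_1-z_2=t(z_3+z_4),\qquad z_3-z_4=-t(z_1+z_2),\qquad t\in\mathbb R\cup\{\infty\},$$

and reversing the sign of $z_4$ gives the other. We may therefore assume that this family is $\{\Pi_V\}$. For $t=0,\infty$, the form equals $(K_2-K_1)z_1^2+(K_4-K_3)z_3^2$, which is positive definite. The planes $t=\mp1$ contain $(0,1,\pm1,0)$, where it equals $K_2-K_3<0$.

For the converse, identify $(X,Y)$ with the $2\times2$ matrix whose columns are $X$ and $(-Y_2,Y_1)^T$. The cone then consists of the products $v\otimes w$, and

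$$\Pi_V=(V,1)\otimes\mathbb R^2,\qquad J(v\otimes w,v'\otimes w')=\det(v,v')\det(w,w').$$

Represent the $V_i$ by vectors $v_i$ with $v_2=v_1+\lambda v_3$ and $v_4=v_1-\lambda'v_3$, where $\lambda,\lambda'>0$. Choose $y_2=v_2\otimes w_2$ and $y_4=v_4\otimes w_4$ on which $H$ is negative.

The cross term $H(v_1\otimes w,v_3\otimes w)$ must be negative at $w_2$ and positive at $w_4$. Hence $w_2$ and $w_4$ are independent, and the cross term vanishes at some $w_0$ parallel to neither. It follows that $H$ is positive definite on the plane $\mathbb R^2\otimes w_0$.

For $i=1,3$, this plane meets $\Pi_{V_i}$ along $y_i=v_i\otimes w_0$. The two planes span the three-dimensional $J$-orthogonal complement $S_i$ of $y_i$. In each plane, take a nonzero vector that is $H$-orthogonal to $y_i$. These two vectors have a nonzero $J$-product, since $J$ cannot vanish identically on $S_i$. They are therefore $H(K^{(i)})$-orthogonal for some real $K^{(i)}$. Then $H(K^{(i)})>0$ on $S_i$, so $\mu_2(K^{(i)})>0$.

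Likewise, $J(y_2,y_4)\neq0$, so some $H(K^{(0)})$ is negative definite on the span of $y_2$ and $y_4$. Thus $\mu_2(K^{(0)})<0$.

The nonzero vector $y=J(y_i,y_4)y_2-J(y_i,y_2)y_4$ belongs both to this span and to $S_i$. Evaluating $H(K^{(i)})-H(K^{(0)})$ on it gives

$$-2\,(K^{(i)}-K^{(0)})\,J(y_i,y_2)\,J(y_i,y_4)\,J(y_2,y_4)>0.$$

The product $\det(v_i,v_2)\det(v_i,v_4)$ has opposite signs for $i=1$ and $i=3$. Hence $K^{(0)}$ lies between $K^{(1)}$ and $K^{(3)}$, and $\mu_2$ changes sign four times. ∎

In cases (e) and (f), the discriminant of $D$ is a polynomial in $x$, and it is nonzero by Lemma 5. It equals the discriminant of $\Psi$ (Appendix A). Thus, for all but finitely many $x$, both quartics have simple roots and $p_2q_1q_2\neq0$.

At such an $x$, the function $\Psi$ changes sign at every boundary point of $\{F_+>\rho^2\}$. The condition of Lemma 6 therefore says that this set is disconnected. By Lemma 4, this means $r_-(x)\le\rho^2<r_+(x)$. Equality $\rho^2=r_+(x)$ would give a multiple root of $\Psi$. Consequently, for all but finitely many $x$,

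$$N_2=4\quad\Longleftrightarrow\quad r_-(x)\le\rho^2\le r_+(x).\tag{22}$$

*Proof of (e).* If (17) holds, then (22) gives real roots for almost all $x$, and hence for all $x$ by continuity.

Conversely, let the CW be stable. At large $x$, we have $N_2=4$. In the first alternative of Lemma 2, also $N_2(0)=4$, and crossings occur at no more than one frequency. In the second, (7) and (10) exclude crossings at $x>0$. Either way, $N_2=4$ for all $x>0$ with at most one exception. Now (22) gives (17). ∎

The window (17) may be empty. It is always bounded, because $F_+$ is bounded whenever $p_2<0$.

#### 4.3.4. Balanced Dispersions

*Proof of (f).* For a stable CW, $\Delta_0<0$ and $N_2(0)=4$, whereas $N_2=N_3=2$ at large $x$. Hence there is a crossing at some $x_*>0$. Lemma 3 and (7) give $g_1>g_2>0$, the stated value of $x_*$, and (18).

At $x_*$, we have $\Delta_+=\Delta_-$, so (A1) shows that $T+2\Delta_-$ is a root of $C$. By (11), it equals $-(g_1-g_2)^2p_1p_2/(g_1g_2)$. Stability therefore requires

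$$p_2(x_*)=\frac{g_2(g_1-c_1-c_2)}{g_1-g_2}\le0,\tag{23}$$

that is, $g_1\le c_1+c_2$.

For $x<x_*$, we have $N_2=4$, and (22) gives the first part of (19). For almost all $x>x_*$, there is a simple root of index 3, so some $H(K)$ has three negative eigenvalues. Then $H$ cannot be positive definite on any $\Pi_V$, which gives the second part.

Conversely, assume the stated conditions. For almost all $x<x_*$, the roots are real by (22). Let $x>x_*$. Here $\varepsilon_1\ge0$ and $\varepsilon_2>0$ are constants, and

$$\ell_++\ell_-=\varepsilon_1V^2+\varepsilon_2>0.$$

Thus $\ell_+$ and $\ell_-$ are never both negative, and (19) gives $\Psi\le0$ for all $V$. The common discriminant of $\Psi$, $D$ and $C$ is then nonnegative, so $C$ has three real roots.

By (23), $p_2<0$, $q_2<0$ and $q_1=\varepsilon_1-p_2>0$, so $e_1,e_2>0$. Equation (9) now shows that $C(\zeta)<0$ for $\zeta<0$. Hence the roots of $C$ are nonnegative. Continuity covers the exceptional values of $x$. ∎

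## 5. Explicit Examples

**A stability window.** Figure 12 of [9] uses $P=\kappa=1$, $\eta=1/2$, $\alpha=-1/10$ and $\Gamma=2$, for which

$$p_1=2+\tfrac x2,\quad q_1=\tfrac85+\tfrac x2,\quad p_2=\tfrac12-\tfrac x{20},\quad q_2=-\tfrac{27}{10}-\tfrac x{20}.$$

Since $\delta=3/20>0$, this CW is unstable at $\rho=0$. We evaluate $F_+$ at four points in cyclic order.

1. At $V=0$, we have $F_+=0$.
2. At $V=-1$, we have $F_+=0.45/x+0.63+0.2025x>1.23$.
3. At $V=-2-x/4$, we have $\ell_-/x=(96-6x-x^2)/320$ and $\ell_+/V^2\le q_1+1/|q_2|<2+x/2$. Since $x^3\ge12x-16$,
$$(4+x)(96-6x-x^2)\le400+60x-10x^2\le490,$$
so $F_+\le49/64$.
4. If $x<10$, then $F_+=\infty$ at $V=\infty$. If $x>10$, then $F_+=0.2025x+0.63-13.95/x>1.26$ at $V=1$.

Thus $r_-\le49/64$ and $r_+>1.23$ for $x\neq10$. By (e), the gain vanishes identically throughout

$$7/8\le|\rho|\le11/10.$$

The suppression observed in [9] at $\rho=1$ is therefore exact, and it extends to both sides of that value. By (17), there is no second window.

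**An isolated stable walk-off.** Take $P=\eta=\kappa=1$, $\sigma_1=1$, $\alpha=-1$ and $\Gamma=1/2$. Then $g_1=1$, $g_2=1/2$ and $\rho_*^2=1/2$. At this walk-off, with $y=x/2$,

$$C(\zeta)=\zeta^3-(4y^2+5)\zeta^2+\big(4y^3+\tfrac{21}4y^2-\tfrac32y+\tfrac{25}4\big)\zeta-\tfrac14y(5y-1)^2.$$

For $y>0$ with $y\neq1/5,\,2$, we have $C(0)<0$ and

$$C\big(\tfrac{y+1}2\big)=\tfrac12(y-2)^2(2y^2+y+1)>0,$$

$$C\big(2y^2+\tfrac52\big)=C(0)-y\big(2y^2+\tfrac52\big)\big(4y^3-4y^2+\tfrac{19}4y+\tfrac32\big)<0.$$

So $C$ has three positive roots, and the CW is stable by continuity. Condition (16) also holds, since $\Delta_-=-y^2$, $\Delta_+=y/2-y^2-1<0$ and $\varepsilon_1\varepsilon_2=3/2$. This CW is therefore stable exactly for $\rho\in\{0,\pm1/\sqrt2\}$.

**Apparently stable states.** In [9], the MI was reported to be absent for in-phase CWs with $\Gamma=0$ and equal GVD signs, and for small positive $\eta$ under normal GVD. By (a) and (b), all these states are unstable, although their gain is not visible in the plotted spectra.

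## 6. Conclusions

We have obtained necessary and sufficient conditions for the modulational stability of every CW of the asymmetric coupler. The walk-off cannot remove the MI under anomalous GVD, and under normal GVD it can only destroy stability. An unstable CW can be stabilized by walk-off only if it is in-phase, the GVD signs are opposite, and the anomalous GVD is at least as strong as the normal one. Stabilization then occurs within the single window (17) or, for balanced dispersions, at the isolated value (18).

The value (18) and the criterion (21) are in closed form. The general thresholds (15) and (17) are exact variational expressions built from one rational function. All results concern the linear spectrum, and the nonlinear stability of the in-phase states remains open.

## Appendix A

Put $E=e_1+e_2$. With $K=k+R/2$, Equation (6) becomes $D=k^4+a_2k^2+a_1k+a_0$, where

$$a_2=-T-\frac{R^2}2,\qquad a_1=R(e_1-e_2),\qquad a_0=\frac{R^4}{16}-\frac{(E-2\kappa^2)R^2}4+\Delta_+\Delta_-.$$

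Its resolvent, $\zeta^3+2a_2\zeta^2+(a_2^2-4a_0)\zeta-a_1^2$, has the same discriminant as $D$ and equals

$$C(\zeta)=\zeta[(\zeta-T)^2-4\Delta_+\Delta_-]-R^2[(\zeta-E)^2-4e_1e_2].\tag{A1}$$

This is (9), because $T^2-4\Delta_+\Delta_-=(e_1-e_2)^2+4\kappa^2\varepsilon_1\varepsilon_2$.

Next, put $\Sigma=p_1p_2+q_1q_2$ and $W=E-4\kappa^2-R^2$. Then

$$\Psi=q_1p_2V^4+2\kappa(q_1-p_2)V^3+WV^2+2\kappa(q_2-p_1)V+q_2p_1.$$

A quartic with coefficients $(a,b,c,d,e)$ has discriminant $(4\mathcal I^3-\mathcal J^2)/27$, where

$$\mathcal I=12ae-3bd+c^2,\qquad \mathcal J=72ace+9bcd-27ad^2-27b^2e-2c^3.$$

Substitution, using $\Delta_+\Delta_-=e_1e_2-\kappa^2\Sigma+\kappa^4$, gives

$$\mathcal I_\Psi=\mathcal I_D=W^2-12\kappa^2(\Sigma-E)+12e_1e_2,$$

$$\mathcal J_\Psi=-\mathcal J_D=36W[2e_1e_2+\kappa^2(\Sigma-E)]-108\kappa^2(\Sigma E-4e_1e_2)-2W^3.$$

The discriminants of $\Psi$ and $D$ therefore coincide.
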